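\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}

\title{Step lengths alone accelerate the gradient descent-ascent method\\
for smooth convex-concave saddle-point problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the gradient descent-ascent method can be accelerated on all
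smooth convex-concave saddle-point problems by the choice of its step lengths
alone. For an absolute constant $\delta>0$, a predetermined random schedule
makes the expected squared gradient norm of the last iterate
$\mathcal O(N^{-1-\delta})$ after $N$ iterations. This is faster than the tight
rate of the extragradient method with constant steps, and it needs no momentum,
anchoring, averaging or second-order smoothness. The same schedule gives
accelerated linear convergence under an error bound, a condition that is also
necessary. We also give a deterministic three-step schedule that converges on
every smooth convex-concave problem and has the optimal order of complexity on
strongly convex-strongly concave ones.
\end{abstract}

\section{Introduction}

Let $F:\R^n\times\R^m\to\R$ be differentiable, convex in its first argument and
concave in its second. The subject of this paper is the problem
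\begin{equation}\label{P}
\min_{x\in\R^n}\max_{y\in\R^m}F(x,y).
\end{equation}
We write $z=(x,y)$ and $G(z)=(\nabla_xF(z),-\nabla_yF(z))$. The solution set
$S^\star$ consists of the zeros of $G$ and is assumed to be nonempty. We write
$F\in\cF(L)$ if $G$ is $L$-Lipschitz. Nothing is assumed about second
derivatives.

We study Algorithm \ref{GDA}, which stores only its current point. Its step
lengths are real numbers of either sign. Their list is called a \emph{schedule}.
A schedule may be random, but it is drawn without looking at $F$ or at the
iterates.

\begin{algorithm}[h]
\caption{The gradient descent-ascent method with a schedule}\label{GDA}
\begin{algorithmic}
\STATE Choose $z_0=(x_0,y_0)$ and steps $(\alpha_k,\beta_k)\in\R^2$, $0\le k<N$.
\STATE For $k=0,\dots,N-1$, set
$x_{k+1}=x_k-\alpha_k\nabla_xF(x_k,y_k)$ and
$y_{k+1}=y_k+\beta_k\nabla_yF(x_k,y_k)$.
\end{algorithmic}
\end{algorithm}

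With one constant positive step length, this is the method of \cite{AHU}.
Zamani, Abbaszadehpeivasti and de Klerk \cite{ZAK} bounded its contraction
factor on strongly convex-strongly concave problems, and showed that the bound
is exact for one iteration on a large class. They also characterized its linear
convergence by a quadratic gradient growth condition. Alternating the two
updates improves the complexity \cite{LCY}, but no schedule of nonnegative steps
converges even for $F(x,y)=xy$.

Shugart and Altschuler \cite{SA} discovered that negative steps remove this
obstruction. Their schedules are optimal for quadratic $F$. For general
$F\in\cF(L)$, their random schedule gives the rate $\mathcal O(1/N)$ for the
squared gradient norm of the best iterate. It also gives the complexity
$\mathcal O(\frac L\mu\ln\frac1\epsilon)$ when $F$ is $\mu$-strongly
convex-strongly concave.

The rate $1/N$ is a familiar barrier. It is the tight last-iterate rate of the
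extragradient method with constant steps \cite{COZ,GPDO,GLG}, and it is the
known rate for negative momentum \cite{SWA}. The optimal rate $1/N^2$ is reached
by adding an anchor to the method \cite{YR}. In convex minimization, step
lengths alone are enough to accelerate the gradient method \cite{AP}. For
problem \eqref{P}, as far as we know, such an acceleration has been established
only when $G$ is affine \cite{SA,WZCL}.

Our main result, Theorem \ref{T_main}, breaks the barrier on the whole class
$\cF(L)$. It gives a random schedule with
\[
\E\|G(z_N)\|^2\le \frac{C L^2\,d_{S^\star}^2(z_0)}{N^{1+\delta}},
\]
where $C$ and $\delta>0$ are absolute constants. The exponent $\delta$ produced
by the proof is very small, and we do not compute it. In particular, we do not
reach the rate $1/N^2$.

Three ideas come from earlier work. A step $(\gamma,-\gamma)$ of random sign,
followed by a compensating move, is the slingshot of \cite{SA}. Placing a long
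step between two copies of a schedule is the pattern of the silver schedule
\cite{AP}; see also \cite{GSW,ZJ}. Summarizing many steps by one approximate
gradient is the viewpoint of the hybrid proximal extragradient method
\cite{MS,SS}. The new ingredient is a long slingshot whose return is spread over
many short steps. We prove that all its nonlinear errors are bounded by the
subsequent decrease of the gradient norm.

Section \ref{Sec.1} constructs the schedule and proves the main theorem. Section
\ref{Sec.2} treats linear convergence without strong convexity. Section
\ref{Sec.3} shows what can be done without randomness.

\subsubsection*{Notation}
Norms are Euclidean, $d_{S^\star}$ is the distance to $S^\star$, and
$a_+=\max\{a,0\}$. Vectors in $\R^n\times\R^m$ are split as $v=(v_x,v_y)$. For
$M=\diag(aI_n,bI_m)$ we put $\|v\|_M^2=\ip{v}{Mv}$. The letter $C$ denotes a
positive absolute constant that may change between occurrences, and
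$A\lesssim B$ means $A\le CB$. All our random variables take finitely many
values.

The map $G$ is monotone and continuous. By Minty's theorem \cite{Minty},
$I+\tau G$ is therefore a bijection for every $\tau>0$. We measure how far $v$
is from being the gradient at $z=(x,y)$ by
\[
\gap(z,v)=\sup_{w=(x',y')}\big\{F(x,y')-F(x',y)-\ip{v}{z-w}\big\}\in[0,\infty].
\]
Convexity-concavity gives
$\ip{G(w)}{z-w}\le F(x,y')-F(x',y)\le\ip{G(z)}{z-w}$. Hence $\gap(z,G(z))=0$ and
\begin{equation}\label{enl}
\ip{v-G(w)}{z-w}\ge-\gap(z,v)\qquad\text{for all } w.
\end{equation}

\section{The gradient descent-ascent method with long steps}\label{Sec.1}

We assume $L=1$. For general $L$, all step lengths are divided by $L$. Schedules
are concatenated from left to right, and every copy of a schedule uses fresh
randomness.

Let $\lambda\in(0,1]$ be a small number, to be fixed after Lemma \ref{L_bridge}.
For $a,b\in\{1,2\}$, the \emph{cycle} $\cC(a,b)$ consists of the seven steps
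$\frac\lambda8(ai,bj)$, where $(i,j)$ runs through one of the lists
\begin{equation}\label{cycle}
\begin{aligned}
&(1,1),\ (1,0),\ (0,2),\ (1,0),\ (2,-2),\ (0,7),\ (3,0),\\
&(1,1),\ (1,0),\ (0,2),\ (1,0),\ (-2,2),\ (7,0),\ (0,3),
\end{aligned}
\end{equation}
each with probability $\frac12$. Its steps add up to $(a\lambda,b\lambda)$. We
write $\cC=\cC(1,1)$.

For an integer $q\ge1$, put $\gamma=q\lambda/2$ and let $\xi=\pm1$ be a uniform
random sign. The \emph{bridge} $\cK_q$ is
\[
\cC^q,\qquad\text{the single step }(\xi\gamma,-\xi\gamma),\qquad
\cC(a,b)^q,\qquad \cC^q,
\]
where $(a,b)=(1,2)$ if $\xi=1$ and $(a,b)=(2,1)$ if $\xi=-1$. We call the three
runs of cycles its \emph{phases}. Its steps add up to $(7\gamma,7\gamma)$. Our
schedules are defined by the recursion
\begin{equation}\label{rec}
\cS_{j+1}=\cS_j\,\cK_{q_j}\,\cS_j\,\cC .
\end{equation}

The long step has mean zero, so every gradient enters the expected displacement
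with a nonnegative weight. These weights are centered beyond the midpoint of the
path, as in an implicit step. This yields progress of order $\gamma^2$ in
$\mathcal O(\gamma)$ iterations. The next five lemmas make this precise.

\subsection{Two auxiliary lemmas}

The first lemma describes $G$ near the rectangle spanned by two points
$z^0=(x^0,y^0)$ and $p$. We translate $p$ to the origin and put
\begin{gather*}
g=G(0),\qquad \Delta=G(z^0)-g,\qquad \sigma=\ip{\Delta}{z^0}\ge0,\qquad
\phi(z)=F(z)-F(0)-\ip{\nabla F(0)}{z},\\
\sigma_x=\ip{\Delta_x}{x^0}-\phi(z^0),\qquad
\sigma_y=\ip{\Delta_y}{y^0}+\phi(z^0).
\end{gather*}
We write $\tilde v=v-g$ and $\tilde G=G-g$. For a pair $(z,v)$, define
\begin{align*}
P&=\sup_{x'}\{\ip{\tilde v_x}{x'}-\phi(x',y)\},&
P_0&=P-\ip{\tilde v_x}{x^0}-\ip{\Delta_y}{y}+\sigma_y,\\
Q&=\sup_{y'}\{\ip{\tilde v_y}{y'}+\phi(x,y')\},&
Q_0&=Q-\ip{\tilde v_y}{y^0}-\ip{\Delta_x}{x}+\sigma_x.
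\end{align*}
Then $\gap(z,v)=P+Q-\ip{\tilde v}{z}$. Moreover, $P$ and $P_0$ are convex
functions of $(v_x,y)$, while $Q$ and $Q_0$ are convex functions of $(v_y,x)$.

All four functions are nonnegative. For $P$, take $x'=0$ and use
$\phi(0,y)\le0$. For $P_0$, take $x'=x^0$ and use
$\phi(x^0,y)\le\phi(z^0)-\ip{\Delta_y}{y-y^0}$. The other two are symmetric. At
the pair $(z^0,G(z^0))$ we have $P=\sigma_x$, $Q=\sigma_y$ and $P_0=Q_0=0$. Thus
$\sigma_x,\sigma_y\ge0$, and $\sigma_x+\sigma_y=\sigma$.

Finally, for $s,t\in[0,1]$, let
\begin{gather*}
\ell_{s,t}=(sx^0,ty^0),\qquad \Delta_{s,t}=(t\Delta_x,s\Delta_y),\\
B=P+P_0+Q+Q_0,\qquad B_{s,t}=(1-s)P+sP_0+(1-t)Q+tQ_0 .
\end{gather*}

\begin{lemma}\label{L_box}
Let $F\in\cF(2)$, $s,t\in[0,1]$ and $z=\ell_{s,t}+d$, and let $\gap(z,v)$ be
finite.
\begin{enumerate}
\item[(a)] $B_{s,t}=\gap(z,v)+\ip{\tilde v-\Delta_{s,t}}{d}+\varrho$ with
$0\le\varrho\le\sigma$.
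\item[(b)] For $a,b\in\{1,2\}$,
\[
\big|a\ip{\tilde v_x}{x^0}+b\ip{\tilde v_y}{y^0}-(at-bs)\phi(z^0)\big|
\lesssim B+\sigma+\|\Delta\|\|d\|.
\]
\item[(c)] If $v=G(z)$, then
$\|\tilde v-\Delta_{s,t}\|^2+B_{s,t}\lesssim\|d\|^2+\sigma$.
\item[(d)] Let $u>0$, $H=\|\Delta\|^2+\sigma/u$ and $r=z^0-ug$. If $s=t$ and
$uB+\|d\|^2+u^2\|\tilde v\|^2+\|r\|^2+u^2H\le\cE$, then
$u\gap(z,v)\lesssim\cE$ and $u^2(\|G(z^0)\|^2-\|v\|^2)\lesssim\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting the definitions gives (a) with
$\varrho=s(1-t)\sigma_y+t(1-s)\sigma_x$. It also gives
\begin{align*}
\ip{\tilde v_x}{x^0}&=P-P_0+t\phi(z^0)+(1-t)\sigma_y-\ip{\Delta_y}{d_y},\\
\ip{\tilde v_y}{y^0}&=Q-Q_0-s\phi(z^0)+(1-s)\sigma_x-\ip{\Delta_x}{d_x},
\end{align*}
which proves (b).

By (a), $\ip{\tilde G(\ell_{s,t}+d)-\Delta_{s,t}}{d}\ge-\sigma$ for every $d$.
Put $e=\tilde G(\ell_{s,t})-\Delta_{s,t}$ and take $d=-e/4$. Since $G$ is
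$2$-Lipschitz, we get $-\sigma\le-\|e\|^2/8$. Hence
$\|\tilde G(z)-\Delta_{s,t}\|\le\sqrt{8\sigma}+2\|d\|$ for every $d$. Together
with (a), this proves (c).

For (d), part (a) gives $\gap(z,v)\le B+(\|\tilde v\|+\|\Delta\|)\|d\|$. Next,
\[
u^2(\|G(z^0)\|^2-\|v\|^2)\le u^2\|\Delta\|^2+2u\ip{\Delta-\tilde v}{z^0-r}.
\]
Here $u\ip{\Delta}{z^0}\le u^2H$, and $u|\ip{\tilde v}{z^0}|\lesssim\cE$ by (b)
with $a=b=1$. The terms with $r$ are bounded by the Cauchy--Schwarz inequality.
\end{proof}

The second lemma compares a move of $z$ with a move of a reference point $w$ by
the trapezoidal rule.

\begin{lemma}\label{L_comp}
Let $\tau>0$ and let $w^+$ solve $w^+=w-\frac\tau2(G(w)+G(w^+))$. Put
$W=\|G(w)\|^2$ and $W^+=\|G(w^+)\|^2$. Then $W^+\le W$. Moreover, if $\eta>0$
and $\hat z=z-(\frac12+\eta)\tau v+e$, then
\[
\|z-\tau v-w^+\|^2\le\|z-w\|^2+\eta\tau^2(W-\|v\|^2)+\tfrac{\tau^2}4(W-W^+)
+2\tau\gap(\hat z,v)+\tfrac1\eta\|e\|^2 .
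\]
\end{lemma}

\begin{proof}
The point $w^+$ exists by Minty's theorem. Monotonicity gives
\[
0\le\ip{G(w^+)-G(w)}{w^+-w}=\tfrac\tau2(W-W^+).
\]
Let $\bar w=\frac12(w+w^+)$ and $\bar v=\frac12(G(w)+G(w^+))$. Averaging
\eqref{enl} for the pair $(\hat z,v)$ over the points $w$ and $w^+$, we obtain
\[
-\ip{v-\bar v}{\hat z-\bar w}\le\gap(\hat z,v)+\tfrac\tau8(W-W^+).
\]
On the other hand,
\begin{align*}
\|z-\tau v-w^+\|^2-\|z-w\|^2
&=-2\tau\ip{v-\bar v}{\hat z-\bar w+\eta\tau v-e}\\
&=-2\tau\ip{v-\bar v}{\hat z-\bar w}
+\eta\tau^2\big(\|\bar v\|^2-\|v\|^2-\|v-\bar v\|^2\big)
+2\tau\ip{v-\bar v}{e}.
\end{align*}
It remains to use $\|\bar v\|^2\le W$ and
$2\tau\ip{v-\bar v}{e}-\eta\tau^2\|v-\bar v\|^2\le\|e\|^2/\eta$.
\end{proof}

\subsection{Cycles and bridges}

Put $\eta_0=\frac3{128}$ and $\theta_0=\frac12+\eta_0$. The constants in the
next two lemmas do not depend on $\lambda$ or $q$.

\begin{lemma}\label{L_cycle}
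Let $\lambda$ be at most a suitable absolute constant, and let $F\in\cF(1)$.
Suppose that $\cC(a,b)$ leads from $z$ to $z^+$. Put $M=\diag(aI_n,bI_m)$ and
$D=\|G(z)\|_M^2-\E\|G(z^+)\|_M^2$. Then $D\ge0$, and there is a deterministic
pair $(\hat z,v)$ with $\E z^+=z-\lambda Mv$ such that each of
\[
\lambda\gap(\hat z,v),\qquad \E\|z^+-\E z^+\|^2,\qquad
\|\hat z-z+\theta_0\lambda Mv\|^2,\qquad
\lambda^2(\|G(z)\|_M^2-\|v\|_M^2)
\]
is at most $C\lambda^2D$.
\end{lemma}

\begin{proof}
Running $\cC(a,b)$ on $F$ amounts to running $\cC$ on
$F(M^{1/2}\,\cdot)\in\cF(2)$. The gap is unchanged when $(z,v)$ is replaced by
$(M^{-1/2}z,M^{1/2}v)$. So we may assume $M=I$ and $F\in\cF(2)$.

Fix one of the two outcomes. We use Lemma \ref{L_box} with $z^0=z$, with $p=0$
the end point of this outcome, and with $u=\lambda$. Thus
$H=\|\Delta\|^2+\sigma/\lambda$ and $r=z^0-\lambda g$.

For either outcome, let $z_0,\dots,z_7$ be the iterates and let
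$A_k=\diag(\alpha_kI_n,\beta_kI_m)$. Put
\[
(s_k,t_k)=(1,1)-\tfrac1\lambda\textstyle\sum_{i<k}(\alpha_i,\beta_i),\qquad
d_k=z_k-\ell_{s_k,t_k}.
\]
The points $(8s_k,8t_k)$ are $(8,8),(7,7),(6,7),(6,5),(5,5)$, followed by
$(3,7),(3,0),(0,0)$ for the first list in \eqref{cycle} and by
$(7,3),(0,3),(0,0)$ for the second. Consequently,
\begin{equation}\label{sums}
\Big(\sum_k\alpha_kt_k,\ \sum_k\beta_ks_k\Big)=\tfrac\lambda{64}(30,31)
\quad\text{and}\quad\tfrac\lambda{64}(31,30),\quad\text{respectively.}
\end{equation}

Along the fixed outcome, $r=\sum_kA_k\tilde G(z_k)$. Along both outcomes,
$d_0=0$ and $d_{k+1}=d_k-A_k(\tilde G(z_k)-r/\lambda)$. Let $\rho$ be the
maximum of $\|\tilde G(z_k)\|$ over both outcomes. Then
$\|r\|+\|d_k\|\lesssim\lambda\rho$, and Lemma \ref{L_box}(c) gives
$\rho\lesssim\sqrt H+\lambda\rho$. For small $\lambda$, it follows that
\begin{equation}\label{small}
\rho^2\lesssim H,\qquad \|r\|^2+\|d_k\|^2\lesssim\lambda^2H,\qquad
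\|\tilde G(z_k)-\Delta_{s_k,t_k}\|^2+B_{s_k,t_k}(z_k,G(z_k))\lesssim\lambda H .
\end{equation}
By \eqref{sums} and \eqref{small},
$\ip{\Delta}{r}\le\frac{31}{64}\lambda\|\Delta\|^2+C\lambda^{3/2}H$. Hence, for
small $\lambda$,
\[
\|G(z^0)\|^2-\|g\|^2=\|\Delta\|^2+\tfrac2\lambda(\sigma-\ip{\Delta}{r})
\ge\tfrac1{32}H-C\sqrt\lambda\,H\ge\tfrac1{64}H .
\]
The same argument applies with the other outcome fixed, so neither outcome
increases the gradient norm. Therefore $D\ge H/128\ge0$.

Now define the convex combinations
\[
(v_x,\hat y)=\E\sum_{k\ne4}\tfrac{\alpha_k}\lambda\,(G_x(z_k),y_k),\qquad
(v_y,\hat x)=\E\sum_{k\ne4}\tfrac{\beta_k}\lambda\,(G_y(z_k),x_k).
\]
The point $z_4$ is deterministic and $(\alpha_4,\beta_4)$ has mean zero, so
$\E z^+=z-\lambda v$.

For $k\notin\{0,4\}$, we have $s_k\in[\frac18,\frac78]$ whenever $\alpha_k>0$,
and $t_k\in[\frac18,\frac78]$ whenever $\beta_k>0$. By \eqref{small},
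$P+P_0\lesssim\lambda H$ at $(z_k,G(z_k))$ in the first case, and
$Q+Q_0\lesssim\lambda H$ in the second. For $k=0$ we have
$B=\sigma\le\lambda H$. Convexity now gives $B(\hat z,v)\lesssim\lambda H$.

Also $\|\tilde v\|^2\lesssim H$. By \eqref{sums}, $\hat z=\ell_{s,s}+\hat d$
with $s=\frac{61}{128}=1-\theta_0$ and $\|\hat d\|^2\lesssim\lambda^2H$. Lemma
\ref{L_box}(d) thus bounds the first and the fourth quantity by $C\lambda^2H$.
The second is at most $\E\|d_7\|^2$, and the third equals
$\|\hat d+\theta_0(\lambda\tilde v-r)\|^2$. Both are at most $C\lambda^2H$, and
$H\le128D$.
\end{proof}

The next lemma is the heart of the proof. It shows that the second phase of a
bridge, together with the long step, behaves like one cycle of length $3\gamma$.

\begin{lemma}\label{L_bridge}
Let $\lambda$ be at most a suitable absolute constant, let $F\in\cF(1)$, and
suppose that $u:=7\gamma\ge1$. Run $\cK_q$ from a deterministic point $z^0$. Let
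$z^1,z^2,z^3$ be the ends of the three phases, and put $Z_i=\E\|G(z^i)\|^2$. Let
$p$ solve $p+uG(p)=z^0$, and put
\[
H=\|G(z^0)-G(p)\|^2+\tfrac1u\ip{G(z^0)-G(p)}{z^0-p},\qquad
\cE=u^2H+(Z_0-Z_3)_+ .
\]
\begin{enumerate}
\item[(a)] We have $H\le Z_0-\|G(p)\|^2\le2H$. Each of $\E\|z^3-p\|^2$,
$u(Z_0-Z_1)$ and $|Z_2-Z_0|$ is at most $C\cE$.
\item[(b)] Let $\theta=\frac59+\frac{8\eta_0}{9q}$. There is a deterministic
pair $(\hat z,v)$ with $\E z^2=\E z^1-3\gamma v$ such that each of
\[
u\gap(\hat z,v),\qquad \E\|z^2-\E z^2\|^2,\qquad
\|\hat z-\E z^1+3\gamma\theta v\|^2,\qquad u^2(Z_0-\|v\|^2)
\]
is at most $C\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{L_box} with $p=0$. Then $z^0=ug$ and
$Z_0-\|g\|^2=\|\Delta\|^2+2\sigma/u$, which proves the first claim in (a).

Attach to each iterate $z$ a pair $(s,t)$ and the deviation $d=z-\ell_{s,t}$.
The pair starts at $(1,1)$, and a step $(\alpha,\beta)$ decreases it by
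$(\alpha,\beta)/u$. Let $z^{1+}$ be the point reached by the long step. The
pairs at $z^1,z^{1+},z^2,z^3$ are
\[
\tfrac17(5,5),\qquad \tfrac17(5-\xi,5+\xi),\qquad \tfrac17(2,2),\qquad (0,0).
\]
We denote the deviations at these points by $d^1,d^{1+},d^2,d^3$. Let $\bar D$
be the sum, over all $3q$ cycles, of the expectation of the quantity $D$ from
Lemma \ref{L_cycle}. Put $\cE'=u^2H+\lambda^2\bar D$.

\emph{Step 1: one phase.} Consider one cycle, conditionally on the past. Let
$M$, $D$ and $(\hat z,v)$ be as in Lemma \ref{L_cycle}, and let
$e=\hat z-z+\theta_0\lambda Mv$. Put
$(\hat s,\hat t)=(s,t)-\theta_0\lambda(a,b)/u$ and
$\hat d=\hat z-\ell_{\hat s,\hat t}$. Since $z^0=ug$, the next deviation $d^+$
satisfies
\begin{equation}\label{dhat}
\E d^+=d-\lambda M\tilde v,\qquad
\hat d=d-\theta_0\lambda M\tilde v+e=(1-\theta_0)d+\theta_0\E d^++e .
\end{equation}
Therefore
\[
\|\E d^+\|_{M^{-1}}^2-\|d\|_{M^{-1}}^2
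=-2\lambda\ip{\tilde v}{\hat d}-2\eta_0\lambda^2\|\tilde v\|_M^2
+2\lambda\ip{\tilde v}{e}
\le-2\lambda\ip{\tilde v}{\hat d}+C\|e\|^2 .
\]
We express $\ip{\tilde v}{\hat d}$ by Lemma \ref{L_box}(a). We then bound the
gap, $e$ and the variance by Lemma \ref{L_cycle}. This gives
\begin{equation}\label{track}
\E\|d^+\|_{M^{-1}}^2+2\lambda B_{\hat s,\hat t}(\hat z,v)
\le\|d\|_{M^{-1}}^2+2\lambda(\sigma+\|\Delta\|\|\hat d\|)+C\lambda^2D .
\end{equation}

The matrix $M$ does not change during a phase. Let $Y$ be the largest value of
$\E\|d\|^2$ over the end points of the cycles of the phase, including its first
point. By \eqref{dhat}, $\E\|\hat d\|^2\lesssim Y+\cE'$ for each cycle. We sum
\eqref{track} over the initial segments of the phase and use $q\lambda\le u$.
The result is
\[
Y+\lambda\sum\E B_{\hat s,\hat t}
\lesssim\E\|d_{\rm first}\|^2+\cE'+\sqrt{\cE'(Y+\cE')}.
\]
Absorbing the square root, we obtain
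\begin{equation}\label{phase}
Y+\lambda\sum\E B_{\hat s,\hat t}\lesssim\E\|d_{\rm first}\|^2+\cE' .
\end{equation}
In the first phase $d_{\rm first}=0$, so $\E\|d^1\|^2\lesssim\cE'$.

\emph{Step 2: the long step.} We have
$\|d^{1+}-d^1\|=\gamma\|\tilde G(z^1)\|$. Monotonicity gives
$\ip{\tilde G(z^1)}{5\gamma g+d^1}\ge0$, and hence
\[
\|\tilde G(z^1)\|^2=\|G(z^1)\|^2-\|g\|^2-2\ip{\tilde G(z^1)}{g}
\le\|G(z^1)\|^2-\|g\|^2+\tfrac2{5\gamma}\|\tilde G(z^1)\|\|d^1\|.
\]
By Lemma \ref{L_cycle}, $Z_1\le Z_0\le\|g\|^2+2H$. It follows that
$\gamma^2\E\|\tilde G(z^1)\|^2\lesssim u^2H+\E\|d^1\|^2$, so
$\E\|d^{1+}\|^2\lesssim\cE'$. Applying \eqref{phase} twice more, we see that its
left side is at most $C\cE'$ in all three phases. The same bound holds for every
$\E\|\hat d\|^2$.

\emph{Step 3: $\cE'\le2\cE$.} Let $z$ be one of $z^1,z^{1+},z^2$. Then
$s,t\in[\frac27,\frac67]$, so $B\le7B_{s,t}$. Since $u\ge1$, both $\sigma$ and
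$\|\Delta\|^2$ are at most $\cE'$. Lemma \ref{L_box}(c) gives
$\E\|\tilde G(z)\|^2+\E B(z,G(z))\lesssim\cE'$. Expanding
$\|g+\tilde G(z)\|_M^2$ with $g=z^0/u$ and using Lemma \ref{L_box}(b), we get
\begin{equation}\label{junction}
\E\Big|\|G(z)\|_M^2-\|g\|_M^2-\|\tilde G(z)\|_M^2
-\tfrac2u(at-bs)\phi(z^0)\Big|\lesssim\frac{\cE'}u .
\end{equation}
This holds for $M=I$ and for the matrix $M$ of the second phase.

Take $M=I$. At $z^1$ and $z^2$ we have $s=t$. Since
$0\le Z_0-\|g\|^2\le2\cE'/u^2$, inequality \eqref{junction} gives
\[
0\le Z_0-Z_1\lesssim\cE'/u,\qquad |Z_2-Z_0|\lesssim\cE' .
\]
Now take the matrix of the second phase. The number $at-bs$ has the same value
at $z^{1+}$ and at $z^2$, so \eqref{junction} gives
$\E(\|G(z^{1+})\|_M^2-\|G(z^2)\|_M^2)\lesssim\cE'$. The sum $\bar D$ telescopes
within each phase, and thus
\[
\bar D=(Z_0-Z_1)+\E\big(\|G(z^{1+})\|_M^2-\|G(z^2)\|_M^2\big)+(Z_2-Z_3)
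\le Z_0-Z_3+C\cE' .
\]
Hence $\cE'\le\cE+C\lambda^2\cE'$, and $\cE'\le2\cE$ for small $\lambda$. As
$z^3-p=d^3$, part (a) follows.

\emph{Step 4: averaging.} Let $(\hat z_k,v_k)$, $0\le k<q$, be the pairs of the
cycles in the second phase. Define
\[
(v_x,\hat y)=\E\sum_k\tfrac{a\lambda}{3\gamma}\,(v_{k,x},\hat y_k),\qquad
(v_y,\hat x)=\E\sum_k\tfrac{b\lambda}{3\gamma}\,(v_{k,y},\hat x_k).
\]
These are convex combinations, because $\E a=\E b=\frac32$ and
$q\lambda=2\gamma$. The sign $\xi$ is independent of $z^1$, so the long step has
mean zero and $\E z^2=\E z^1-3\gamma v$. Thus $3\gamma\tilde v=\E d^1-\E d^2$,
and $u^2\|\tilde v\|^2\lesssim\cE$. All $\hat s_k$ and $\hat t_k$ lie in
$[\frac27,\frac67]$. Convexity and \eqref{phase} therefore give
$uB(\hat z,v)\lesssim\cE$.

We have $u\hat t_k=(5+\xi)\gamma-b\lambda(k+\theta_0)$. Its average over $k$ is
$4\gamma-2\eta_0\lambda$ if $\xi=1$, and $3\gamma-\eta_0\lambda$ if $\xi=-1$.
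These two cases have weights $\frac13$ and $\frac23$ in $\hat y$. The weighted
mean is $\frac{10}3\gamma-\frac43\eta_0\lambda=5\gamma-3\gamma\theta$. The
computation for $\hat x$ is symmetric. So $\hat z=\ell_{s,s}+\hat d$ with
$us=5\gamma-3\gamma\theta$ and $\|\hat d\|^2\lesssim\cE$.

Lemma \ref{L_box}(d), with $r=0$, now bounds the first and the fourth quantity
in (b). The second is at most $\E\|d^2\|^2$, and the third equals
$\|\hat d-\E d^1+3\gamma\theta\tilde v\|^2$.
\end{proof}

\subsection{The convergence rate}

From now on, $\lambda$ is a fixed absolute constant for which Lemmas
\ref{L_cycle} and \ref{L_bridge} hold. Put $\omega=\eta_0\lambda^2$.

Suppose that $\cC$ leads from $z$ to $z^+$, and write $Z=\|G(z)\|^2$ and
$Z^+=\E\|G(z^+)\|^2$. We combine Lemma \ref{L_cycle} with Lemma \ref{L_comp} for
$\tau=\lambda$ and $\eta=\eta_0$, noting that $\|v\|^2\ge Z^+-C(Z-Z^+)$. This
gives an absolute constant $\kappa>0$ such that
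\begin{equation}\label{weight}
\E\|z^+-w^+\|^2+\Lambda(Z^+-W)\le\|z-w\|^2+\tfrac{\lambda^2}4(W-W^+)
+\kappa(Z-Z^+)
\end{equation}
holds with $\Lambda=\omega$. This is the inequality that we propagate.

\begin{definition}
A schedule has \emph{weight} $\Lambda>0$ if the following holds for every
$F\in\cF(1)$ and every $w$. There is a point $w^+$ with
$W^+:=\|G(w^+)\|^2\le W:=\|G(w)\|^2$ such that, for every initial point $z$, the
last iterate $z^+$ satisfies $Z^+\le Z$ and \eqref{weight}.
\end{definition}

Thus $\cC$ has weight $\omega$. Weights add under concatenation. To see this,
add the two inequalities \eqref{weight} and use that neither $Z$ nor $W$
increases.

We need one more consequence of Lemma \ref{L_cycle}. For the cycle $\cC$ and any
$w$,
\begin{equation}\label{close}
\tfrac{\lambda^2}4Z\le\|z-w\|^2+\tfrac{\lambda^2}4W+C(Z-Z^+).
\end{equation}
Indeed, let $e=\hat z-z+\theta_0\lambda v$. By \eqref{enl},
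\[
\theta_0\lambda\ip{v-G(w)}{v}\le\ip{v-G(w)}{z-w+e}+\gap(\hat z,v).
\]
Multiplying by $2\theta_0\lambda$ and completing the square, we get
\[
\theta_0^2\lambda^2(\|v\|^2-W)\le\|z-w+e\|^2+2\theta_0\lambda\gap(\hat z,v).
\]
Since $4\theta_0^2>1$, we have
$\|z-w+e\|^2\le4\theta_0^2\|z-w\|^2+C\|e\|^2$. Dividing by $4\theta_0^2$ and
using Lemma \ref{L_cycle} gives \eqref{close}.

\begin{lemma}\label{L_rec}
There is an absolute constant $C_0\ge1$ with the following property. Let
$u=7\gamma\ge1$, and let $\cS$ have weight $\Lambda\ge C_0u^2$. Then
$\cS\,\cK_q\,\cS\,\cC$ has weight $2\Lambda+\frac12\gamma^2+(4q+1)\omega$.
\end{lemma}

\begin{proof}
Let $z^0$ be the end of the first copy of $\cS$. We condition on $z^0$ until the
last paragraph and use the notation of Lemma \ref{L_bridge}. Let $z'$ be the end
of the second copy of $\cS$, and let $z^4$ be the last iterate. Put
$Z'=\E\|G(z')\|^2$, $Z_4=\E\|G(z^4)\|^2$ and $\Theta=Z_0-Z_4$. Then
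$Z_2\ge Z_3\ge Z'\ge Z_4$, and so $\cE\le u^2H+\Theta_+$.

\emph{Step 1: the error is bounded by the decrease $\Theta$.} Apply
\eqref{weight} to the second copy of $\cS$ with the reference point $p$. Then
apply \eqref{close} to the last cycle with the reference point $p^+$. Adding the
two inequalities, we obtain
\[
\big(\Lambda+\tfrac{\lambda^2}4\big)\big(Z_4-\|G(p)\|^2\big)
\le\E\|z^3-p\|^2+C(Z_3-Z_4).
\]
By Lemma \ref{L_bridge}(a), $Z_4-\|G(p)\|^2\ge H-\Theta$, and the right side is
at most $C(\cE+\Theta_+)\le Cu^2(H+\Theta_+)$. If $C_0$ is large enough, then
$H-\Theta\le\frac12(H+\Theta_+)$, that is, $H\le2\Theta+\Theta_+$. Since
$H\ge0$, this forces
\begin{equation}\label{key}
\Theta\ge0,\qquad H\le3\Theta,\qquad \cE\le4u^2\Theta .
\end{equation}

\emph{Step 2: the distance to a reference point.} Given $w$, let $w^0$ be the
point assigned to $w$ by $\cS$, and let $w^1$ be the point assigned to $w^0$ by
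$\cC^q$. Let $w^2$ be obtained from $w^1$ by Lemma \ref{L_comp} with
$\tau=3\gamma$. Let $w^4$ be the point assigned to $w^2$ by $\cC^q\,\cS\,\cC$,
which has weight $\Lambda'=\Lambda+(q+1)\omega$. None of these points depends on
the iterates. With $W_i=\|G(w^i)\|^2$, we have
$W\ge W_0\ge W_1\ge W_2\ge W_4$.

Put $R_i=\E\|z^i-w^i\|^2$ and
$\Gamma=9\gamma^2(\theta-\frac12)=\frac12\gamma^2+2q\omega$. Then
\begin{align*}
R_1+q\omega(Z_1-W_0)&\le R_0+\tfrac{\lambda^2}4(W_0-W_1)+\kappa(Z_0-Z_1),\\
R_2+\Gamma(\|v\|^2-W_1)&\le R_1+\tfrac{9\gamma^2}4(W_1-W_2)+C\cE,\\
R_4+\Lambda'(Z_4-W_2)&\le R_2+\tfrac{\lambda^2}4(W_2-W_4)+\kappa(Z_2-Z_4).
\end{align*}
The first and third lines are \eqref{weight}. The second is Lemma \ref{L_comp}
with $z=\E z^1$ and $\eta=\theta-\frac12\ge\frac1{18}$. Here we used Lemma
\ref{L_bridge}(b), the inequality $\|\E z^1-w^1\|^2\le R_1$, and the identity
$R_2=\|\E z^2-w^2\|^2+\E\|z^2-\E z^2\|^2$.

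We add the three lines and make three simplifications.
\begin{itemize}
\item Since $Z_0\ge Z_4$, Lemma \ref{L_bridge} gives $Z_1\ge Z_4-C\cE/u$ and
$\|v\|^2\ge Z_4-C\cE/u^2$. As $q\omega\le u$ and $\Gamma\le u^2$, replacing
$Z_1$ and $\|v\|^2$ by $Z_4$ on the left costs at most $C\cE$.
\item Since $\Lambda'\ge u^2\ge\frac{9\gamma^2}4$, we have
$\Lambda'W_2+\frac{9\gamma^2}4(W_1-W_2)\le\Lambda'W_1$.
\item The terms with $\kappa$ are at most $C(\cE+\Theta)$.
\end{itemize}
Together with \eqref{key}, this yields
\begin{equation}\label{second}
R_4+(q\omega+\Gamma+\Lambda')(Z_4-W)
\le R_0+\tfrac{\lambda^2}4(W_0-W_4)+Cu^2\Theta .
\end{equation}

Finally, we take expectations over $z^0$. For the first copy of $\cS$,
inequality \eqref{weight} reads
\[
\E R_0+\Lambda(\E Z_4-W)+\Lambda\E\Theta
\le\|z-w\|^2+\tfrac{\lambda^2}4(W-W_0)+\kappa(Z-\E Z_0).
\]
If $C_0$ is large enough, the term $\Lambda\E\Theta$ absorbs the last term of
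\eqref{second}. Moreover, $\E Z_4\le\E Z_0\le Z$. Adding the two inequalities
gives \eqref{weight} with weight $\Lambda+q\omega+\Gamma+\Lambda'$, which is the
stated value.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T_main}
There are absolute constants $\delta>0$ and $C$ with the following property. For
every $N\ge1$ and $L>0$ there is a random schedule of $N$ steps such that, for
all dimensions $n,m$, all $F\in\cF(L)$ and all $z_0$, Algorithm \ref{GDA}
satisfies
\[
\E\|G(z_N)\|^2\le\frac{CL^2\,d_{S^\star}^2(z_0)}{N^{1+\delta}} .
\]
\end{theorem}

\begin{proof}
Let $L=1$. Let $\cS_0$ consist of a fixed number of cycles $\cC$, large enough
that its weight satisfies $\Lambda_0\ge49C_0$. Suppose that $\cS_j$ has weight
$\Lambda_j\ge49C_0$. Let $q_j$ be the largest integer such that
$u_j=\frac72q_j\lambda$ satisfies $C_0u_j^2\le\Lambda_j$. Then
$u_j\ge\frac12\sqrt{\Lambda_j/C_0}\ge1$. By Lemma \ref{L_rec}, the schedule
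\eqref{rec} has weight
$\Lambda_{j+1}=2\Lambda_j+\frac1{98}u_j^2+(4q_j+1)\omega$. Hence
\begin{equation}\label{growth}
2^{1+\delta}\Lambda_j\le\Lambda_{j+1}\le3\Lambda_j,\qquad\text{where }\
2^{1+\delta}:=2+\frac1{392C_0}.
\end{equation}

The number $N_j$ of steps in $\cS_j$ satisfies $N_{j+1}=2N_j+21q_j+8$. By
\eqref{growth}, $q_j\lesssim3^{j/2}$. Since $\sqrt3<2$, it follows that
$N_j\lesssim2^j$. On the other hand, $\Lambda_j\ge2^{(1+\delta)j}$.

Apply \eqref{weight} with $w$ the projection of $z$ on $S^\star$. Then
$W=W^+=0$, so $w^+\in S^\star$, and $\cS_j$ satisfies
\begin{equation}\label{final}
\E d_{S^\star}^2(z^+)+(\Lambda_j+\kappa)\,\E\|G(z^+)\|^2
\le d_{S^\star}^2(z)+\kappa\|G(z)\|^2\le(1+\kappa)\,d_{S^\star}^2(z).
\end{equation}
Given $N\ge N_0$, run the longest $\cS_j$ with $N_j\le N$ and fill up with zero
steps. Then $N<N_{j+1}\lesssim2^j$, so $N^{1+\delta}\lesssim\Lambda_j$, and the
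bound follows from \eqref{final}. For $N<N_0$, zero steps suffice.
\end{proof}

Each $\cS_j$ is an initial segment of $\cS_{j+1}$. So a single infinite schedule
satisfies the bound at all the times $N_j$.

One may ask whether the long steps can be avoided. The next proposition shows
that they cannot, and that they must have opposite signs in $x$ and $y$. It is a
quantitative form of the determinant argument in \cite{SA}.

\begin{proposition}\label{Pro_lb}
Let $K\ge1$. Consider a random schedule of $N$ steps with
$\alpha_k\beta_k\ge-K^2/L^2$ for all $k$. Then there are $F\in\cF(L)$ and $z_0$
with $d_{S^\star}(z_0)=1$ such that $\E\|G(z_N)\|^2\ge L^2/(4K^2N)$.
\end{proposition}

\begin{proof}
Let $F(x,y)=cxy$ on $\R\times\R$, with $c^2=L^2/(2K^2N)$. Step $k$ is a linear
map with determinant $1+\alpha_k\beta_kc^2\ge1-\frac1{2N}$. The product of these
maps has determinant at least $\frac12$, so its squared Frobenius norm is at
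least $1$. Hence $\E\|z_N\|^2\ge\frac12$ for one of the two coordinate vectors
$z_0$. Finally, $\|G(z)\|=c\|z\|$.
\end{proof}

\section{Linear convergence without strong convexity}\label{Sec.2}

For constant steps, linear convergence is governed by the quadratic gradient
growth condition $\ip{G(z)}{z-z^\star}\ge\mu_Fd_{S^\star}^2(z)$, where $z^\star$
is the projection of $z$ on $S^\star$ \cite{ZAK}. This excludes every nonzero
bilinear function. With schedules, the following weaker condition takes its
place. It is classical for the extragradient method \cite{Tseng}, and it holds
whenever $G$ is affine.

\begin{definition}
A function $F\in\cF(L)$ satisfies the \emph{error bound} with $\mu_F\in(0,L]$ if
$\|G(z)\|\ge\mu_Fd_{S^\star}(z)$ for all $z$.
\end{definition}

\begin{theorem}\label{T_eb}
Let $F\in\cF(L)$ satisfy the error bound with $\mu_F$, and let
$\epsilon\in(0,\frac12]$. Then repeating a suitable $\cS_j$ gives
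$\E d_{S^\star}^2(z_N)\le\epsilon\,d_{S^\star}^2(z_0)$ with
\[
N\lesssim\Big(\frac L{\mu_F}\Big)^{2/(1+\delta)}\ln\frac1\epsilon .
\]
\end{theorem}

\begin{proof}
Let $L=1$, and let $j$ be the smallest index with
$\Lambda_j\ge\mu_F^{-2}+\kappa$. By \eqref{growth},
$\Lambda_j\lesssim\mu_F^{-2}$, so
$N_j\lesssim\Lambda_j^{1/(1+\delta)}\lesssim\mu_F^{-2/(1+\delta)}$. Put
$V(z)=d_{S^\star}^2(z)+\kappa\|G(z)\|^2$. By the error bound, the left side of
\eqref{final} is at least $2\E V(z^+)$. So each copy of $\cS_j$ halves $\E V$.
It remains to note that $d_{S^\star}^2\le V\le(1+\kappa)d_{S^\star}^2$.
\end{proof}

For comparison, the proof of Proposition \ref{Pro_lb} with $c=\mu_F$ shows that
steps of size $\mathcal O(1/L)$ need $\Omega(L^2/\mu_F^2)$ iterations when
$L/\mu_F$ is large and $\epsilon<\frac12$. The next theorem shows that the error
bound cannot be weakened.

\begin{theorem}
Let $F\in\cF(L)$. Suppose that some schedule of $N$ steps satisfies
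$\E d_{S^\star}^2(z_N)\le\epsilon\,d_{S^\star}^2(z_0)$ for all $z_0$, where
$\epsilon<1$. Then $F$ satisfies the error bound with some $\mu_F>0$.
\end{theorem}

\begin{proof}
Choose $K>0$ such that all step lengths are at most $K/L$ in absolute value.
Then $\|G(z_{k+1})\|\le(1+K)\|G(z_k)\|$, and so
$\|z_N-z_0\|\le(1+K)^N\|G(z_0)\|/L$. Therefore
\[
d_{S^\star}(z_0)\le\E d_{S^\star}(z_N)+\E\|z_N-z_0\|
\le\sqrt\epsilon\,d_{S^\star}(z_0)+(1+K)^N\|G(z_0)\|/L .
\]
We may take $\mu_F=(1-\sqrt\epsilon)L(1+K)^{-N}$.
\end{proof}

\section{A deterministic schedule}\label{Sec.3}

Both the schedule above and that of \cite{SA} for nonlinear problems are random.
We now show that convergence, and the optimal complexity under strong
convexity, need no randomness. Let $\mathcal T_h$ consist of the three steps
\[
(h,0),\qquad(-h,h),\qquad(h,0).
\]
It turns out to be an inexact proximal step. The proof applies the inequality
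\begin{equation}\label{coco}
f(x')-f(x)-\ip{\nabla f(x)}{x'-x}\ge\tfrac1{2L}\|\nabla f(x')-\nabla f(x)\|^2,
\end{equation}
valid for $L$-smooth convex $f$ \cite[Theorem 2.1.5]{Nesterov}, along the sides
of a rectangle. Inequalities of this kind are also used in \cite{KGK,ZAK}.

\begin{lemma}\label{L_det}
Let $F\in\cF(L)$ and $0<h\le\frac1{25L}$. Suppose that $\mathcal T_h$ leads from
$z$ to $z^+$, and define $r$ by $z^+=z-h(G(z^+)+r)$. Then
$D=\|G(z)\|^2-\|G(z^+)\|^2$ satisfies
\[
D\ge\tfrac1h\ip{G(z^+)-G(z)}{z^+-z}\ge0,\qquad \|r\|^2\le6hLD .
\]
\end{lemma}

\begin{proof}
Put $\tau=hL$, $\Delta=G(z^+)-G(z)$, $\sigma=\ip{\Delta}{z^+-z}$ and
\[
e_1=G_x(x^+,y)-G_x(z),\qquad e_2=G_x(z^+)-G_x(x,y^+),\qquad
e_3=G_y(z^+)-G_y(x^+,y).
\]
Apply \eqref{coco} to $F(\cdot,y)$ at $x$, to $F(\cdot,y^+)$ at $x^+$, to
$-F(x,\cdot)$ at $y$, and to $-F(x^+,\cdot)$ at $y^+$. In each case the second
point is the other end of the side. The function values cancel in the sum, and
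we get $\|e_1\|^2+\|e_2\|^2+\|e_3\|^2\le2L\sigma$.

The first step gives $x_1=x-hG_x(z)$. The second gives $y^+=y-hG_y(x_1,y)$ and
$x_2=x+h\pi$, where $\pi=G_x(x_1,y)-G_x(z)$. Thus
\[
r_x=G_x(x_2,y^+)-G_x(z^+)-\pi,\qquad r_y=G_y(x_1,y)-G_y(z^+),\qquad
x^+-x_1=-h(\Delta_x+r_x).
\]
With $\rho=\|\Delta\|+\|r\|$, the Lipschitz property yields
\[
\|\pi\|\le\|e_1\|+\tau\rho,\qquad
\|r_x\|\le(1+\tau)\|\pi\|+\|e_2\|,\qquad
\|r_y\|\le\|e_3\|+\tau\rho .
\]
Since $(1+\tau)^2+1\le1.5^2$, we get $\|r\|\le1.5(\sqrt{2L\sigma}+\tau\rho)$.
Hence $\|r\|\le1.6(\sqrt{2L\sigma}+\tau\|\Delta\|)$.

Put $H=\|\Delta\|^2+2\sigma/h$. The last bound gives $\|r\|^2\le3\tau H$ and
$2\|r\|\|\Delta\|\le(1.6\sqrt\tau+3.2\tau)H\le H/2$. Finally,
\[
D=\|\Delta\|^2-2\ip{G(z^+)}{\Delta}=H+2\ip{r}{\Delta}\ge H/2 ,
\]
which proves both claims.
\end{proof}

\begin{theorem}\label{T_det}
Let $F\in\cF(L)$, and let $z^k$ be the point reached from $z^0$ by
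$\mathcal T_{h_1}\cdots\mathcal T_{h_k}$.
\begin{enumerate}
\item[(a)] If $F$ is $\mu$-strongly convex-strongly concave and
$h_k=\frac1{25L}$, then
\[
\|G(z^k)\|^2\le\big(1+\tfrac\mu{32L}\big)^{-k}\|G(z^0)\|^2 .
\]
\item[(b)] If $h_k=\frac1{25L(1+\ln k)^2}$, then $z^k$ converges to a saddle
point, and
\[
\|G(z^k)\|^2\lesssim \frac{(1+\ln k)^4}{k}\,L^2d_{S^\star}^2(z^0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $G$ is $\mu$-strongly monotone. Lemma \ref{L_det} gives
$D\ge\mu h\|G(z^+)+r\|^2$ and $\|r\|\le\frac12\sqrt D$. As
$\mu h\le\frac1{25}$, we get $\|G(z^+)\|\le1.1\sqrt{D/(\mu h)}$. Hence
$D\ge\frac\mu{32L}\|G(z^+)\|^2$.

(b) Let $z^\star\in S^\star$, and let $r_k,D_k$ belong to $\mathcal T_{h_k}$.
Put $\epsilon_k=8Lh_k/k$ and $A_k=h_1^2+\sum_{i\le k}h_i^2$. Since
$z^k+h_kG(z^k)=z^{k-1}-h_kr_k$ and $\ip{G(z^k)}{z^k-z^\star}\ge0$, we have
\[
\|z^k-z^\star\|^2+h_k^2\|G(z^k)\|^2
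\le(1+\epsilon_k)\|z^{k-1}-z^\star\|^2+(1+\epsilon_k^{-1})h_k^2\|r_k\|^2 .
\]
By Lemma \ref{L_det}, the last term is at most $kh_k^2D_k\le A_{k-1}D_k$. So
$V_k(z^\star)=\|z^k-z^\star\|^2+A_k\|G(z^k)\|^2$ satisfies
$V_k\le(1+\epsilon_k)V_{k-1}$.

The series $\sum\epsilon_k$ converges to an absolute constant. Thus $V_k$
converges, and $V_k\lesssim\|z^0-z^\star\|^2$. As $A_k\ge kh_k^2$, the rate
follows. The sequence $z^k$ is bounded, and its cluster points lie in $S^\star$.
For two cluster points $z'$ and $z''$, the difference
$V_k(z')-V_k(z'')=\|z^k-z'\|^2-\|z^k-z''\|^2$ converges. This forces $z'=z''$.
\end{proof}

Part (a) gives the complexity $\mathcal O(\frac L\mu\ln\frac1\epsilon)$, which is
the optimal order for first-order methods in terms of $L/\mu$ \cite{ZHZ}. It
also applies to the class $\cF(L_x,L_y,L_{xy},\mu_x,\mu_y)$ of \cite{ZAK}.
Dividing the step lengths for $x$ by $\mu_x$ and those for $y$ by $\mu_y$ amounts
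to a change of variables after which $\mu=1$. In these variables the complexity
is
\[
\mathcal O\Big(\Big(\frac{L_x}{\mu_x}+\frac{L_y}{\mu_y}
+\frac{L_{xy}}{\sqrt{\mu_x\mu_y}}\Big)\ln\frac1\epsilon\Big).
\]
The coupling constant enters linearly, whereas it enters quadratically for a
constant step length \cite{ZAK}.

\section*{Concluding remarks}

We have shown that the gradient descent-ascent method, with no change other than
its step lengths, has a last-iterate rate polynomially better than $1/N$ on all
smooth convex-concave problems. Three questions remain. The first is the best
value of $\delta$. Our proof gives only a small positive value, while the lower
bound in \cite{YR} for first-order methods corresponds to $\delta=1$. The second
is whether a deterministic schedule can accelerate. Our argument uses the random
sign to give every gradient a nonnegative expected weight. The third concerns
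constraints, where a negative projected step need not leave a saddle point
fixed.

\end{document}
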